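\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rec}{rec}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\large\sc Truncation of Smooth Polyhedra and}

\medskip

{\large\sc a Local Form of Oda's Question}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\sc Abstract.}\enspace
Every smooth lattice polyhedron is exhausted by smooth lattice
polytopes. As a consequence, the questions of Oda and B{\o}gvad on
smooth projective toric varieties are equivalent to questions on
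complete monomial ideals of finite colength. The questions themselves
are not decided here.}

\section*{Introduction}

Let $A$ be an ample and $B$ a nef line bundle on a projective toric
variety $X$. Oda \cite{Oda} asked whether the map
$$H^0(X,A)\otimes H^0(X,B)\to H^0(X,A\otimes B)$$
is surjective, and expressed the hope that this is so at least for
smooth $X$ and ample $B$. Every ample line bundle on a smooth
projective toric variety would then be normally generated. B{\o}gvad
asked whether the ideal of the resulting embedding is generated by
quadrics; see \cite{Br}. Surjectivity holds for surfaces \cite{Fa},
\cite{HNPS}, and for smooth polytopes that are combinatorially products
of simplices \cite{CLL}.

In local algebra, Zariski \cite{Za} proved that products of complete,
i.e., integrally closed, ideals in a two--dimensional regular local
ring are complete. From three variables on this fails even for monomial
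ideals. One may ask whether it remains true for monomial ideals having
the same smooth normalized blow--up.

To compare the two problems one has to compactify. Resolving the
singularities of an arbitrary completion does not suffice, since it
replaces an ample bundle by a power, and for high powers the questions
become trivial. We show that no power is needed.

\medskip

\noindent{\bf Theorem.}\enspace{\sl Let $X$ be the toric variety of a
smooth lattice polyhedron. There is a smooth projective toric
completion $\overline X$ of $X$ such that every ample (nef) line bundle
on $X$ extends to an ample (nef) line bundle on $\overline X$. The
extension can be chosen so that finitely many prescribed sections
extend as well.}

\medskip

The varieties in question are the smooth toric varieties that have a
fixed point and are projective over an affine toric variety. We obtain
the following consequences.
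\begin{enumerate}
\item In each dimension, the questions of Oda and B{\o}gvad have the
same answer for smooth polytopes as for smooth polyhedra (Section~3).
\item Taken over all dimensions, Oda's question for two ample bundles
on a smooth variety is equivalent to the above extension of Zariski's
theorem. It suffices to consider ideals of finite colength (Section~4).
\item In the same sense, projective normality and B{\o}gvad's question
correspond to normality and to relation type at most two of the Rees
algebras of these ideals (Section~4).
\end{enumerate}
These results fall short of an answer to either question. We prove
the extension theorem and the equivalences, but obtain neither a
proof of the equivalent statements nor a counterexample.

Section~1 contains a relative desingularization of fans. The idea of
making cones regular relative to a subfan that is left untouched is
W{\l}odarczyk's \cite{Wl}; we include a proof of the elementary version
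needed here. Section~2 proves the Theorem, Sections~3 and~4 give the
applications, and Section~5 contains two examples. For standard facts
on fans and support functions we refer to \cite{CLS}.

\section*{Notation}

Let $M$ and $N$ be dual lattices. Cones and polyhedra are rational, and
polyhedra are assumed to have a vertex. A {\it lattice polyhedron} has
its vertices in $M$. We write $\lin(\sigma)$ for the linear span and
$\sigma^\circ$ for the relative interior of a cone $\sigma$.

A polyhedron $P\subset M_\RR$ with recession cone $\rec(P)$ has the
concave support function
$$h_P\colon \rec(P)^\vee\to\RR,\qquad
v\mapsto\min_{u\in P}\langle u,v\rangle .$$
If $P$ has full dimension, its normal fan is denoted by $\Sigma_P$. A
lattice polyhedron of full dimension is {\it smooth} if $\Sigma_P$ is
regular, i.e., each of its cones is generated by part of a basis of
$N$. A lattice polyhedron $Q$ of any dimension is {\it subordinate} to
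$P$ if $\rec(Q)=\rec(P)$ and $h_Q$ is linear on the cones of
$\Sigma_P$. The subordinate polyhedra correspond to the linearized nef
line bundles on the toric variety of $P$. Those with normal fan
$\Sigma_P$ correspond to the ample ones. The lattice points of $Q$ form
a basis of the space of sections.

Let $\Sigma$ be a fan with convex support of full dimension. A function
that is linear on its cones is {\it strictly concave} if it is concave
and its domains of linearity are the maximal cones. Concavity and
strict concavity can be checked across the walls separating two maximal
cones.

\section{Relative Desingularization}

Let $\Gamma$ be a fan in $N$ with convex support of full dimension, and
fix a maximal cone $C\in\Gamma$. For $\sigma\in\Gamma$ put
$\tau(\sigma):=\sigma\cap C$, and let $v_1,\ldots,v_k$ be the primitive
generators of those rays of $\sigma$ that do not lie in $C$. Then
$$\sigma=\tau(\sigma)+\cone(v_1,\ldots,v_k).$$
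We call $\sigma$ {\it split} if the $v_i$ are linearly independent
modulo $\lin(\tau(\sigma))$. In this case $\mu(\sigma)$ denotes the
index of the subgroup generated by the $v_i$ in its saturation in
$N/(N\cap\lin(\tau(\sigma)))$. Faces of split cones are split.

Let $w\in|\Gamma|\setminus C$ be a primitive lattice vector. The
{\it star subdivision} at $w$ keeps the cones not containing $w$, in
particular $C$. It replaces each cone $\sigma$ containing $w$ by the
cones $\varrho+\cone(w)$, where $\varrho$ runs through the faces of
$\sigma$ that do not contain $w$. We allow $w$ to lie on a ray of
$\Gamma$.

\begin{lemma}\label{concave}
If $\Gamma$ carries a rational strictly concave function vanishing on
$C$, then so does its star subdivision at $w$.
\end{lemma}

\begin{proof}
Let $g$ be the given function. Let $\varphi$ be linear on the cones of
the subdivision, equal to $1$ at $w$ and zero on all cones not
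containing $w$. On a maximal cone $\sigma\in\Gamma$ containing $w$ we
have
$$\varphi=\min_\varrho\ u_\varrho/u_\varrho(w),$$
where $\varrho$ runs through the facets of $\sigma$ not containing $w$
and $u_\varrho$ is an inner normal of $\varrho$. Thus $\varphi$ is
strictly concave on the subdivision of $\sigma$. So
$g+\varepsilon\varphi$ is as wanted for small rational $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{split}
After star subdivisions at all rays of $\Gamma$ not lying in $C$, every
cone is split.
\end{lemma}

\begin{proof}
Call a ray of $\sigma$ an {\it apex} if it does not lie in the span of
the other rays of $\sigma$. After the subdivision at a ray, this ray is
an apex of every cone containing it. In the later subdivisions, the
rays of a new cone form a subset of the rays of an old one, so the
property persists. Finally, every ray of a cone $\sigma$ that does not
lie in $C$ is an apex of $\sigma$. This means that $\sigma$ is split.
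\end{proof}

\begin{proposition}\label{relres}
There is a finite sequence of star subdivisions at vectors outside $C$
after which every cone $\sigma$ is split with $\mu(\sigma)=1$. Regular
cones of $\Gamma$ that meet $C$ only in the origin are not subdivided.
\end{proposition}

\begin{proof}
The subdivisions of Lemma~\ref{split} do not change simplicial cones.
So we may assume that all cones are split. Suppose that there are cones
with $\mu>1$. Let $e$ be the maximum of $\dim\tau(\sigma)$ among them,
and let $\mu_0$ be the maximum of $\mu(\sigma)$ among the cones with
$\dim\tau(\sigma)=e$. Let $n$ be the number of cones attaining both
values. We shall decrease $(e,\mu_0,n)$ lexicographically.

Choose $\sigma=\tau+\cone(v_1,\ldots,v_k)$ attaining both values. There
is a lattice vector
$$w=t+\sum_i\lambda_iv_i,\qquad t\in\lin(\tau),\quad 0\le\lambda_i<1,$$
with some $\lambda_i>0$. Adding a suitable lattice vector of
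$\tau^\circ$, we achieve $t\in\tau^\circ$. Dividing by a positive
integer, we make $w$ primitive. We subdivide at $w$.

Let $\sigma'\in\Gamma$ contain $w$. Then $\sigma'$ contains $\tau$ and
all $v_i$ with $\lambda_i>0$. Modulo $\lin(\tau(\sigma'))$, the lattice
vector $w$ is a non--integral combination of these $v_i$. Hence
$\mu(\sigma')>1$, and the choice of $\sigma$ yields
$$\tau(\sigma')=\tau,\qquad \mu(\sigma')\le\mu_0 .$$
In particular, no cone with $\mu=1$ is subdivided.

Consider a new cone $\sigma''=\varrho+\cone(w)$, where $\varrho$ is a
face of $\sigma'$ not containing $w$. Since
$\varrho=\sigma'\cap\lin(\varrho)$, we have $w\notin\lin(\varrho)$.
Thus $\sigma''$ is split, and $\tau(\sigma'')=\tau(\varrho)$ is a face
of $\tau$. If it is a proper face, then $\dim\tau(\sigma'')<e$.
Otherwise $\varrho$ omits some $v_i$ with $\lambda_i>0$. Then
$\sigma''$ is a face of the cone obtained from $\sigma'$ by replacing
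$v_i$ with $w$, and we get
$$\mu(\sigma'')\le\lambda_i\,\mu(\sigma')<\mu_0 .$$
As $\sigma$ has disappeared, the triple has decreased or no cone with
$\mu>1$ is left.
\end{proof}

\section{Truncation}

Let $P\subset M_\RR$ be a smooth unbounded polyhedron. Put
$R:=\rec(P)$ and $C:=R^\vee=|\Sigma_P|$. As an auxiliary datum, fix a
polyhedron $S\subset R$ that coincides with $R$ near the origin.

\begin{proposition}\label{ext}
There is a regular fan $\Sigma'$ with support $\rec(S)^\vee$ that has
$\Sigma_P$ as a subfan and has the following property. For every $Q$
subordinate to $P$ and all large integers $m$ there is a lattice
polyhedron $Q_m\subset Q$ such that
\begin{enumerate}
\item $\rec(Q_m)=\rec(S)$, and $h_{Q_m}$ is linear on the cones of
$\Sigma'$ and equals $h_Q$ on $C$;
\item if $Q$ has normal fan $\Sigma_P$, then $Q_m$ has normal fan
$\Sigma'$;
\item every bounded subset of $Q$ lies in $Q_m$ for all large $m$.
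\end{enumerate}
If $R$ has full dimension, then $\Sigma'$ contains every regular cone
of $\Sigma_S$ that meets $C$ only in the origin.
\end{proposition}

\begin{proof}
The function $h_S$ descends to the lattice
$\overline N:=N/(N\cap R^\perp)$, where it is strictly concave on the
normal fan of $S$. The image $\overline C$ of $C$ is the maximal cone
belonging to the vertex $0$, and $h_S$ vanishes on it. Apply
Proposition~\ref{relres} to this fan and call the result $\Gamma$. By
Lemma~\ref{concave}, there is a rational strictly concave function $g$
on $\Gamma$ vanishing on $\overline C$. It is negative outside
$\overline C$. We regard $g$ as a function on $\rec(S)^\vee$.

For every ray of $\Gamma$ not lying in $\overline C$, fix a lift
$v_i\in N$ of its primitive generator. The inverse image in $N_\RR$ of
a cone of $\Gamma$ is then a direct sum
$$\sigma=\tau\oplus\cone(v_1,\ldots,v_k), \eqno{(*)}$$
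where $\tau$ is a face of $C$ and the $v_i$ give part of a basis of
$N/(N\cap\lin(\tau))$. Note that $\tau$ is a union of cones of
$\Sigma_P$. We subdivide $\sigma$ into the cones
$$\varrho\oplus\cone(v_1,\ldots,v_k),\qquad
\varrho\in\Sigma_P,\ \varrho\subset\tau,$$
and their faces. These subdivisions are compatible with passing to a
face of $\sigma$. So they form a fan $\Sigma'$ with support
$\rec(S)^\vee$, and $\Sigma_P$ is a subfan. The generators of $\varrho$
are part of a basis of $N\cap\lin(\tau)$. Hence $\Sigma'$ is regular.
The last assertion of the proposition follows from
Proposition~\ref{relres}.

Replacing $g$ by a positive multiple, we may assume that all $g(v_i)$
are integers. Given $Q$, define a function $h$ on $|\Sigma'|$ by
setting, on each cone $(*)$,
$$h\Bigl(t+\sum_i\lambda_iv_i\Bigr):=h_Q(t).$$
Then $h_m:=h+mg$ is linear on the cones of $\Sigma'$, is integral on
their generators and equals $h_Q$ on $C$.

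We check concavity of $h_m$ across a wall of $\Sigma'$. Suppose first
that the two adjacent maximal cones lie in the same cone $(*)$. There
$g$ is linear, and $h$ is the pull--back of the concave function
$h_Q|_\tau$. If $Q$ has normal fan $\Sigma_P$, then $h_Q|_\tau$ is even
strictly concave on the subdivision of $\tau$. So $h_m$ is concave,
respectively strictly concave, across the wall for every $m$. Across
each of the remaining walls, $g$ is strictly concave. Hence so is $h_m$
for large $m$.

Thus, for large $m$, the function $h_m$ is the support function of the
polyhedron
$$Q_m=\{u\in Q;\ \langle u,v_i\rangle\ge m\,g(v_i)
\text{ for all }i\}.$$
Since $\Sigma'$ is regular, its vertices lie in $M$. This proves i) and
ii). Finally, iii) holds because all $g(v_i)$ are negative.
\end{proof}

\begin{theorem}\label{trunc}
Let $P$ be a smooth polyhedron, let $Q$ be subordinate to $P$, and let
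$K\subset M_\RR$ be bounded. Then there are a smooth polytope $P'$ and
a polytope $Q'$ subordinate to $P'$ with
$$P\cap K\subset P'\subset P,\qquad Q\cap K\subset Q'\subset Q .$$
The fan $\Sigma_{P'}$ contains $\Sigma_P$ and does not depend on $Q$
and $K$, and $h_{Q'}$ extends $h_Q$. If $\Sigma_Q=\Sigma_P$, then
$\Sigma_{Q'}=\Sigma_{P'}$.
\end{theorem}

\begin{proof}
We may assume that $P$ is unbounded. Choose $v\in C^\circ\cap N$ and
apply Proposition~\ref{ext} with the polytope
$S:=\{u\in R;\ \langle u,v\rangle\le1\}$. Take $P':=P_m$ and $Q':=Q_m$
for large $m$.
\end{proof}

The Theorem of the introduction is the translation of this statement,
with $\overline X$ the toric variety of $\Sigma_{P'}$.

\section{From Polytopes to Polyhedra}

Let $P$ be a lattice polyhedron. A {\it decomposition of length $k$} of
$x\in M$ is an unordered family of $k$ lattice points of $P$ with sum
$x$. An {\it exchange} replaces two members of a decomposition by two
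lattice points of $P$ having the same sum. We consider the following
properties of a smooth polyhedron $P$.
\begin{itemize}
\item[(A)] $(P+Q)\cap M=(P\cap M)+(Q\cap M)$ for every $Q$ subordinate
to $P$.
\item[(B)] The same equality holds for every lattice polyhedron $Q$
with $\Sigma_Q=\Sigma_P$.
\item[(C)] For all $k\ge1$, every lattice point of $kP$ has a
decomposition of length $k$.
\item[(D)] Any two decompositions of the same point having the same
length are connected by exchanges.
\end{itemize}
For polytopes, (A), (B) and (C) are the three forms of Oda's question.
Property (D) says that the toric ideal of $P$ is generated by quadrics.

\begin{proposition}\label{transfer}
If one of the properties {\rm (A)} to {\rm (D)} holds for all smooth
polytopes of dimension $d$, then it holds for all smooth polyhedra of
dimension $d$.
\end{proposition}

\begin{proof}
For (A) and (B), write $x\in(P+Q)\cap M$ as $x=p+q$ with real points
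$p\in P$ and $q\in Q$. Theorem~\ref{trunc} with $K=\{p,q\}$ gives
$x\in P'+Q'$. Hence $x$ is the sum of lattice points of $P'\subset P$
and $Q'\subset Q$. For (C), take $K=\{x/k\}$. For (D), let $K$ consist
of the members of the two given decompositions. They are connected by
exchanges in $P'$, and these are exchanges in $P$.
\end{proof}

\begin{lemma}\label{faces}
Let $P$ and $Q$ be lattice polyhedra, and let $P^v$ and $Q^v$ be the
faces on which some $v\in N$ attains its minimum. If the equality in
{\rm (A)} holds for $P,Q$, then it holds for $P^v,Q^v$. If $P$
satisfies {\rm (C)} or {\rm (D)}, then so does $P^v$.
\end{lemma}

\begin{proof}
A sum of points minimizes $v$ on a Minkowski sum if and only if each
of the points minimizes $v$ on its summand.
\end{proof}

\section{Complete Monomial Ideals}

Let $I\subset\CC[z_1,\ldots,z_n]$ be a monomial ideal with Newton
polyhedron $P_I$. Recall that the integral closure of $I$ is spanned by
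the monomials with exponents in $P_I$, and that $P_{IJ}=P_I+P_J$. The
normalized blow--up of $I$ is the toric variety of $P_I$. We call $I$
{\it admissible} if it is complete, has finite colength, and its
normalized blow--up is smooth.

\begin{proposition}\label{embed}
Let $P$ and $Q$ be smooth polytopes of dimension $d\ge1$ with the same
normal fan. Then there are admissible ideals $I$ and $J$ in $d+1$
variables with the same normalized blow--up and a lattice vector $v$
such that the pair $P_I^v,P_J^v$ arises from the pair $P,Q$ by a
lattice isomorphism and translations. If $P=Q$, one can take $I=J$.
\end{proposition}

\begin{proof}
In $M_\RR\oplus\RR$ consider
$$\widehat Q:=\{(u,t);\ t\ge0,\ u\in Q+tP\},\qquad
\widehat P:=\{(u,t);\ t\ge0,\ u\in P+tP\}.$$
The facets of $\widehat Q$ have the normals $v:=(0,1)$ and
$(w,-h_P(w))$, where $w$ runs through the primitive generators of the
rays of $\Sigma_P$. Every slice $Q+tP$ has normal fan $\Sigma_P$. Hence
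all vertices of $\widehat Q$ lie at height $t=0$, and the normals at a
vertex form a lattice basis. So $\widehat P$ and $\widehat Q$ are
smooth with the same normal fan, and their faces for $v$ are $P$ and
$Q$. Their recession cone $R$ is the cone over $P$ and has full
dimension.

There is a lattice basis contained in $R^\circ$: extend a primitive
vector of $R^\circ$ to a basis, and add large multiples of it to the
other basis vectors. Let $y_0,\ldots,y_d$ be the dual basis and put
$$S:=R\cap\{y_0\ge-1,\ldots,y_d\ge-1\}.$$
Then $S$ coincides with $R$ near the origin, and $\rec(S)$ is the
positive orthant.

Let $E$ be a proper subset of $\{0,\ldots,d\}$. The face
$\{y_i=-1;\ i\in E\}$ of the shifted orthant is unbounded in the
direction of a basis vector. So its relative interior meets $R^\circ$.
It follows that $\cone(y_i;\ i\in E)$ belongs to $\Sigma_S$. This
regular cone meets $R^\vee$ only in the origin, because a non--zero
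element of $R^\vee$ is positive on all basis vectors.

Proposition~\ref{ext} provides smooth polyhedra $\widehat P_m$ and
$\widehat Q_m$ with the same normal fan $\Sigma'$, whose recession cone
is the positive orthant. For large $m$ their faces for $v$ are still
$P$ and $Q$. Translate them so that each $y_i$ has minimum zero on
both. They are then the Newton polyhedra of complete monomial ideals
$I$ and $J$. Since $\Sigma'$ contains the cones $\cone(y_i;\ i\ne j)$,
both polyhedra meet every coordinate axis. Thus $I$ and $J$ have finite
colength.
\end{proof}

An ideal $I$ has {\it relation type at most two} if the kernel of the
map from its symmetric algebra onto its Rees algebra $\bigoplus_kI^k$
is generated in degree two.

\begin{theorem}\label{local}
Consider the following statements on admissible ideals.
\begin{itemize}
\item[\rm (B$'$)] If $I$ and $J$ have the same normalized blow--up,
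then $IJ$ is complete.
\item[\rm (C$'$)] All powers of $I$ are complete.
\item[\rm (D$'$)] $I$ has relation type at most two.
\end{itemize}
If {\rm (B)} holds for all smooth polytopes of dimension $n$, then
{\rm (B$'$)} holds in $n$ variables. If {\rm (B$'$)} holds in $n$
variables, then {\rm (B)} holds for all smooth polytopes of dimension
$n-1$. The same is true for {\rm (C)} and {\rm (C$'$)}, and for
{\rm (D)} and {\rm (D$'$)}.
\end{theorem}

\begin{proof}
For complete $I$ and $J$, the product $IJ$ is complete if and only if
the equality in (A) holds for $P_I$ and $P_J$. Likewise, (C$'$) for $I$
is (C) for $P_I$.

Next consider the symmetric algebra of $I$ modulo the degree two part
of the above kernel. Its component of degree $k$ and weight
$x\in\ZZ^n$ is spanned by the decompositions of $x$ of length $k$, and
the relations identify decompositions that differ by an exchange. Here
we use that the defining relations of the symmetric algebra move a
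monomial from one factor to another and so are exchanges themselves.
The corresponding component of the Rees algebra has dimension at most
one. Hence (D$'$) for $I$ is (D) for $P_I$.

Now the first implication follows from Proposition~\ref{transfer}, and
the second from Proposition~\ref{embed} and Lemma~\ref{faces}.
\end{proof}

\section{Examples}

\begin{example}
{\it One new facet does not suffice.} Let
$$P:=\{(y,z)\in\RR^2;\ 0\le y\le1+2z,\ 0\le z\le1+2y\}.$$
This polyhedron is smooth with vertices $(0,0)$, $(1,0)$ and $(0,1)$.
Its unbounded edges have the directions $(2,1)$ and $(1,2)$. A line
cutting both in smooth vertices would have an integral normal taking
the value $1$ on both directions. The only such linear form is
$(y+z)/3$, which is not integral. \hfill$\diamondsuit$
\end{example}

\begin{example}
{\it The Theorem fails for quasi--projective toric varieties.} Consider
the fan in $\ZZ^2$ with the maximal cones
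$$\cone\bigl((1,0),(0,1)\bigr),\qquad\cone\bigl((0,1),(-1,-2)\bigr).$$
Its support is not convex, and its toric variety $U$ is the smooth
locus of the weighted projective plane ${\mathbb P}(1,1,2)$. Let $L$ be
the line bundle of the divisor belonging to $(-1,-2)$. It is ample,
since $L^{\otimes2}$ is the restriction of an ample bundle on
${\mathbb P}(1,1,2)$. The sections of $L$ correspond to the lattice
points with
$$y\ge0,\qquad z\ge0,\qquad y+2z\le1,$$
so $h^0(U,L)=2$. An ample line bundle on a smooth projective toric
surface has at least three independent sections. Hence $L$ does not
extend to an ample line bundle on any smooth toric completion of $U$.
\hfill$\diamondsuit$
\end{example}

\end{document}
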